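\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\etime}[1]{\ensuremath{\mathrm{E}^{#1}\mathrm{TIME}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\FV}{\mathit{FV}}
\newcommand{\sym}[1]{\mathtt{#1}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\dig}[1]{\underline{#1}}
\newcommand{\nil}{{\triangleright}}
\newcommand{\blank}{{\sqcup}}
\newcommand{\cs}{\mathit{cs}}
\newcommand{\Max}{\mathsf{max}}
\newcommand{\Pred}{\mathsf{pred}}
\newcommand{\Ifz}{\mathsf{ifz}}

\title{A Short Proof of the Complexity Hierarchy for\\
Higher-Order Cons-Free Rewriting}
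\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rewriting system is cons-free when its rules may inspect data and pass it
on, but never assemble new data. Kop and Simonsen proved that, for each
$k\geq1$, the left-linear cons-free constructor systems of type order $k$
accept exactly the sets in \etime{k} when no reduction strategy is imposed.

We give a short, self-contained proof of this theorem. Both inclusions rest on
one finite model, in which a term of base type denotes the set of its data
reducts. Computing the model gives the upper bound. For the lower bound, a
single decrement construction in a large base supplies counters of every order,
and a Turing machine is simulated by one recurrence on a circular tape.
\end{abstract}

\section{Introduction}

Jones~\cite{jon01}, continuing work of Goerdt~\cite{goe92}, showed that the
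power of a functional program which cannot allocate data is governed by its
types. Such \emph{cons-free} programs decide the sets in P when their data has
base type, and every further order adds one exponential. This is a typical
result of \emph{implicit complexity}: a complexity class is described by a
restriction on syntax, without mention of a resource bound.

The restriction also makes sense in term rewriting, where rules may overlap and
the order of evaluation is free. De Carvalho and Simonsen~\cite{car14} obtained
P from first-order cons-free systems under an additional linearity condition.
Kop and Simonsen~\cite{kop16} dropped that condition, admitted higher types,
and found that \emph{the cons-free systems of order $k$ accept precisely the
sets in \etime{k}}. The extra power comes from copying an unevaluated term and
reducing the copies in different ways, which lets a term of base type store a
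set.

Both halves of their proof need some machinery. The upper bound is a tabulation
algorithm. To verify it, they pass to an infinite labelled system, prove that
system terminating with the computability path ordering, and relate it to the
tables by nested inductions. The lower bound uses \emph{counting modules} with
five operations, built by three separate constructions: a first-order module, a
product and an exponential. Their journal article~\cite{kop17} treats
applicative systems without binders and keeps the same overall plan.

This paper proves the theorem of~\cite{kop16}, for the same systems, after
three changes.
\begin{enumerate}
\item We tabulate only \emph{monotone} functions. The tables then form a model,
  which one logical relation connects to rewriting. Labels and the termination
  proof disappear. The model also reduces the verification of the lower bound
  to calculating with equations.
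\item We count in a \emph{large base}, and observe that non-determinism can
  imitate $\lambda$-abstraction over the positions of the input. One
  construction then serves all orders, including the first, and no product is
  needed.
\item We run the machine on a \emph{circular} tape, seen from a frame that
  moves one cell per step. Counters then need no successor or inverse.
\end{enumerate}
The entire lower bound takes twenty rule schemas; in~\cite{kop16} the machine
simulation takes thirty before any counting is implemented. Apart from textbook
facts on Turing machines, the only result we import is the existence of
$\beta$-normal forms in the simply typed $\lambda$-calculus.

Most ingredients have a history. From~\cite{kop16} we keep the safety invariant
(reproved here), the tabulation over sets of data terms, and the idea of
storing numbers in unevaluated terms; our tuples of sets generalize their
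complementary pairs. Functions as digit strings are used by Jones~\cite{jon01}.
The logical relation follows Plotkin's adequacy proof~\cite{plo77}, and
evaluation in finite models is well established for higher-order recursion
schemes and $\lambda$-terms~\cite{aeh07,sal15,ter12}. Monotone bottom-up
evaluation and higher-order counters also appear in the analysis of
higher-order Datalog by Charalambidis, Nomikos and Rondogiannis~\cite{cha19}.
Jin and Mathur~\cite{jin26} combine such counters with the usual cell-by-cell
description of a computation. These last two papers concern other languages,
and classes with a polynomial at the top of the tower of exponentials. Finally,
the moving frame is the folklore way to make a cellular automaton one-way.

\section{Preliminaries}

\subsection{Computational complexity}

Our Turing machines are deterministic and have one tape, with cells
$0,1,2,\dots$. On input $w\in\{0,1\}^+$ the tape initially holds
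$\blank\,w\,\blank\blank\cdots$, where $\blank$ is the blank, and the machine
scans cell $0$ in state $\sym{start}$. It never moves left from cell $0$, and
it halts in state $\sym{accept}$ or $\sym{reject}$.

Put $\exp_2^0(n)=n$ and $\exp_2^{k+1}(n)=2^{\exp_2^k(n)}$. Call a quantity
depending on $n\geq1$ \emph{$k$-bounded} if it is at most $\exp_2^k(\kappa n)$
for some constant $\kappa$. Induction on $k$ gives
$\exp_2^k(x)\cdot\exp_2^k(y)\leq\exp_2^k(x+y)$ for $k,x,y\geq1$. So for
$k\geq1$, any polynomial in $k$-bounded quantities is $k$-bounded.

\begin{definition}
For $k\geq1$, the class \etime{k} consists of the sets $S\subseteq\{0,1\}^+$
that some Turing machine decides in time $k$-bounded in the length of the
input.
\end{definition}

In particular, the polynomial overhead of implementing an algorithm on a
one-tape machine does not matter.

\subsection{Higher-order rewriting}

We use the \emph{algebraic functional systems} (AFSs) of~\cite{kop16}. A
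\emph{type} is a \emph{sort} $\iota$ (also called a base type), of order $0$,
or an arrow $\sigma\Rightarrow\tau$, of order
$\max(\mathrm{ord}(\sigma)+1,\mathrm{ord}(\tau))$. Each variable has a type.
Each function symbol has a declaration
$f:[\sigma_1\times\dots\times\sigma_q]\Rightarrow\iota$, whose order is that of
$\sigma_1\Rightarrow\dots\Rightarrow\sigma_q\Rightarrow\iota$. \emph{Terms} are
the well-typed expressions generated by
\[
s ::= x \mid f(s_1,\dots,s_q) \mid s_1\cdot s_2 \mid \lambda x.s ,
\]
taken modulo renaming of bound variables. Substitutions $\gamma$ preserve types
and avoid capture.

A \emph{rule} $f(\ell_1,\dots,\ell_q)\to r$ is a pair of terms of the same sort
such that every free variable of $r$ is free on the left. An AFS consists of
finitely many function symbols and rules, and its \emph{order} is the largest
order of a declaration. A step $s\to t$ replaces a subterm $\ell\gamma$ by
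$r\gamma$ for some rule $\ell\to r$, or a subterm $(\lambda x.u)\cdot v$ by
$u[x:=v]$. Steps may take place anywhere in a term.

The function symbols are divided into \emph{defined symbols}, which include the
heads of all left-hand sides, and \emph{constructors}. A \emph{pattern} is a
term made of constructors and variables only, so without applications or
abstractions. A \emph{data term} is a closed pattern, and a \emph{basic term}
is a defined symbol applied to data terms.

To accept sets of strings, an AFS has among its constructors
$\sym{true},\sym{false}:\sym{bool}$, the empty string $\nil:\sym{string}$, and
$\sym{0},\sym{1}:[\sym{string}]\Rightarrow\sym{string}$. These encode a word
$w$ as a data term $\overline{w}$. The AFS \emph{accepts}
$S\subseteq\{0,1\}^+$ if it has a defined symbol
$\sym{decide}:[\sym{string}]\Rightarrow\sym{bool}$ such that, for all
$w\in\{0,1\}^+$, we have $\sym{decide}(\overline{w})\to^*\sym{true}$ exactly
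when $w\in S$.

\section{Cons-free rewriting}

As in~\cite{kop16}, being a left-linear constructor system is part of being
cons-free.

\begin{definition}
An AFS is \emph{cons-free} if in every rule $f(\ell_1,\dots,\ell_q)\to r$ the
$\ell_i$ are patterns, no variable occurs twice on the left, and every subterm
of $r$ headed by a constructor is either a data term or a subterm of the
left-hand side. Here the bound variables of $r$ are named apart from the
variables on the left.
\end{definition}

\subsection{Properties of cons-free rewriting}

Fix a cons-free AFS. Fix also a finite set $\B$ of data terms that is closed
under subterms and contains all data terms occurring in right-hand sides. A
term is \emph{safe} if all its constructor-headed subterms belong to $\B$.

\begin{lemma}\label{lem:safe}
Every reduct of a safe term is safe.
\end{lemma}

\begin{proof}
Elements of $\B$ are irreducible, so a redex in a safe term never lies below a
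constructor. It therefore suffices to consider a step at the root. If
$(\lambda x.u)\cdot v$ is safe, the constructor-headed subterms of $u$ are
closed and unaffected by substitution, so $u[x:=v]$ is safe. If $\ell\gamma$ is
safe, a constructor-headed subterm of $r\gamma$ either lies inside some
$\gamma(x)$, and hence inside $\ell\gamma$, or equals $r'\gamma$ for a
constructor-headed subterm $r'$ of $r$. In the latter case $r'\in\B$ or
$r'\gamma$ is a subterm of $\ell\gamma$.
\end{proof}

\subsection{A finite model}

We give each type $\sigma$ a finite ordered set $D_\sigma$ of \emph{values}.
For a sort $\iota$, the values are the sets of terms of sort $\iota$ from $\B$,
ordered by inclusion. The set $D_{\sigma\Rightarrow\tau}$ consists of the
monotone maps $D_\sigma\to D_\tau$, ordered pointwise.

An \emph{interpretation} $J$ assigns a monotone map
$J_f:D_{\sigma_1}\times\dots\times D_{\sigma_q}\to D_\iota$ to each symbol
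$f:[\sigma_1\times\dots\times\sigma_q]\Rightarrow\iota$. For a constructor $c$
we always take
\[
J_c(A_1,\dots,A_q)=\{c(b_1,\dots,b_q)\in\B\mid b_i\in A_i\text{ for all }i\},
\]
read as $\emptyset$ if $c$ has an argument of arrow type. Given an
\emph{environment} $\eta$, which assigns values to variables, put
\begin{align*}
\val{x}^J_\eta&=\eta(x), &
\val{f(s_1,\dots,s_q)}^J_\eta&=J_f(\val{s_1}^J_\eta,\dots,\val{s_q}^J_\eta),\\
\val{s\cdot t}^J_\eta&=\val{s}^J_\eta(\val{t}^J_\eta), &
\val{\lambda x.s}^J_\eta&=\bigl(A\mapsto\val{s}^J_{\eta[x:=A]}\bigr).
\end{align*}
Structural induction shows that $\val{s}^J_\eta$ is a value, monotone in $J$
and $\eta$; that $\val{b}^J_\eta=\{b\}$ for $b\in\B$; and that
$\val{s\gamma}^J_\eta=\val{s}^J_\theta$, where
$\theta(x)=\val{\gamma(x)}^J_\eta$. By the last identity, $\beta$-steps
preserve values.

An environment $\theta$ on the variables of a left-hand side $f(\vec\ell)$
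\emph{matches} $\vec\ell$ with values $\vec A$ if, for each $i$:
\begin{itemize}
\item if $\ell_i$ is a variable, then $\theta(\ell_i)=A_i$;
\item otherwise, $\theta$ maps each variable $x$ of $\ell_i$ to a singleton
  $\{b_x\}$, and replacing each $x$ by $b_x$ turns $\ell_i$ into an element of
  $A_i$.
\end{itemize}
For a defined symbol $f$, let
\[
\Phi(J)_f(\vec A)=\bigcup\bigl\{\val{r}^J_\theta \bigm|
f(\vec\ell)\to r\text{ is a rule and }\theta\text{ matches }\vec\ell
\text{ with }\vec A\bigr\}.
\]
If $\vec A$ increases, then by left-linearity a match remains a match after
raising $\theta(\ell_i)$ to the new $A_i$ for each variable argument $\ell_i$.
So $\Phi(J)$ is an interpretation, and it is clearly monotone in $J$. Let $J^0$
send every defined symbol to the constant map $\emptyset$, and let
$J^{i+1}=\Phi(J^i)$. This sequence increases in a finite ordered set, and so
reaches an interpretation $I$ with
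\begin{equation}\label{eq:fix}
I=\Phi(I).
\end{equation}
We write $\val{s}_\eta$ for $\val{s}^I_\eta$, and omit $\eta$ when $s$ is
closed.

\begin{example}
Take the rules $\sym{f}(x)\to\sym{g}(x,x)$ and
$\sym{g}(\sym{true},\sym{false})\to\sym{true}$. Then $I_{\sym{f}}$ maps both
Boolean singletons to $\emptyset$, but maps $\{\sym{true},\sym{false}\}$ to
$\{\sym{true}\}$: the two copies of $x$ may be reduced differently.
\end{example}

\begin{theorem}\label{thm:model}
If $s$ is a closed safe term of base type, then $\val{s}$ is the set of all
data terms $b$ with $s\to^*b$.
\end{theorem}

\begin{proof}
\emph{Every data reduct lies in $\val{s}$.}
We claim that $\val{t'}_\eta\leq\val{t}_\eta$ for all $\eta$ whenever $t$ is
safe and $t\to t'$. All term formers are monotone and $\beta$-steps preserve
values, so we need only consider $t=f(\vec\ell)\gamma$ and $t'=r\gamma$ for a
rule $f(\vec\ell)\to r$. Put $\theta(x)=\val{\gamma(x)}_\eta$. If $\ell_i$ is
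not a variable, safety gives $\ell_i\gamma\in\B$. This argument then has the
value $\{\ell_i\gamma\}$, and $\theta(x)=\{\gamma(x)\}$ for the variables $x$
of $\ell_i$. Hence $\theta$ matches $\vec\ell$ with the values of the arguments
of $t$, and \eqref{eq:fix} gives
$\val{t'}_\eta=\val{r}_\theta\subseteq\val{t}_\eta$, as claimed. If now
$s\to^*b$ for a data term $b$, every term in this reduction is safe by
Lemma~\ref{lem:safe}. So $b\in\B$ and $\{b\}=\val{b}\subseteq\val{s}$.

\emph{Every element of $\val{s}$ is a reduct.}
Define by induction on types when a closed term $t$ \emph{realizes} a value $A$
of the same type. At a sort, this means that $t\to^*b$ for all $b\in A$. At an
arrow type, it means that $t\cdot t'$ realizes $A(A')$ whenever $t'$ realizes
$A'$. By induction on types, a closed term realizes every value that one of its
reducts realizes.

Call $J$ \emph{realized} if, for every symbol $f$, the term $f(\vec t)$
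realizes $J_f(\vec A)$ whenever each $t_i$ realizes $A_i$. This condition
always holds for constructors, so $J^0$ is realized. For realized $J$ and any
term $u$ we have:
\begin{equation}\label{eq:real}
\text{if $\gamma(x)$ realizes $\eta(x)$ for all $x\in\FV(u)$, then $u\gamma$
realizes $\val{u}^J_\eta$.}
\end{equation}
This is an induction on $u$. Variables, applications and function symbols are
immediate from the definitions. If $u=\lambda x.u'$ and $t$ realizes $A$, then
$u\gamma\cdot t$ reduces to $u'(\gamma[x:=t])$, which realizes
$\val{u'}^J_{\eta[x:=A]}$ by the induction hypothesis.

Next, if $J$ is realized then so is $\Phi(J)$. Let each $t_i$ realize $A_i$,
and let $b\in\val{r}^J_\theta$, where $f(\vec\ell)\to r$ is a rule and $\theta$
matches $\vec\ell$ with $\vec A$. Put $\gamma(\ell_i)=t_i$ when $\ell_i$ is a
variable, and $\gamma(x)=b_x$ for the remaining variables of $\vec\ell$.
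Left-linearity makes $\gamma$ well defined. Each $\gamma(x)$ realizes
$\theta(x)$. Moreover $t_i\to^*\ell_i\gamma$ for each $i$, because either
$\ell_i\gamma=t_i$ or $\ell_i\gamma\in A_i$. Using \eqref{eq:real} for the last
part, we get
\[
f(\vec t)\to^*f(\vec\ell)\gamma\to r\gamma\to^*b .
\]
Thus all $J^i$ are realized, $I$ among them, and \eqref{eq:real} shows that $s$
realizes $\val{s}$.
\end{proof}

\section{Simulating \etime{k} Turing machines}\label{sec:sim}

Fix $k\geq1$, a set $S\in\etime{k}$, and a machine $M$ deciding $S$, with
states $Q$ and tape alphabet $\Gamma$. By marking cell $0$ at the start and
walking back to it at the end, we may assume that $M$ halts on cell $0$. Choose
an integer $\kappa\geq1$ such that $M$ halts within $\exp_2^k(\kappa n)$ steps
on inputs of length $n$.

Let $\Delta=\Gamma\cup(Q\times\Gamma)$ be the set of cell contents, where a
pair marks the scanned cell and records the state. Fix a base
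$m\geq\max(2^\kappa,|\Delta|)$, and identify $\Delta$ with a subset of
$\{0,\dots,m-1\}$. For an input $w$ of length $n$, put
\[
N_0=n+1,\qquad N_{j+1}=m^{N_j}.
\]
Then $N_1>2^{\kappa n}$, and by induction $N_k>\exp_2^k(\kappa n)\geq n$.

We construct an AFS for $S$ under the following conventions.
\begin{itemize}
\item There is a sort $\sym{digit}$ with constant constructors
  $\dig{0},\dots,\dig{m-1}$. The only constructors in right-hand sides will be
  digits and Booleans, and all left-hand sides will have linear patterns as
  arguments. So the system is cons-free.
\item Every defined symbol except $\sym{decide}$ has a first argument
  $\cs:\sym{string}$, which is passed unchanged to all calls and is not
  written. It carries the input.
\item Tuples of types, variables and terms are abbreviations. Argument lists,
  abstractions, applications and arrow types are expanded componentwise
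  (curried), and the order of a tuple of types is the largest order of a
  component.
\item A rule containing $\sym{a}$ stands for one rule for each
  $\sym{a}\in\{\sym{0},\sym{1}\}$, and $d$ ranges over $0,\dots,m-1$.
\end{itemize}
Let $w_p$ be the suffix of $\overline{w}$ with $p$ letters, so $w_0=\nil$ and
$w_n=\overline{w}$. Let $\B$ consist of these suffixes, the digits and the
Booleans. All calculations take place in the model of the finished system, with
$\cs$ bound to $\{\overline{w}\}$, and use only~\eqref{eq:fix}. Writing terms
in place of variables denotes substitution; writing values denotes evaluation.

\begin{definition}
A \emph{counter modulo $N=N(n)$} of (tuple) type $\sigma$ consists of terms
\[
\Max:\sigma,\qquad \Pred(x):\sigma,\qquad \Ifz(x,y,z):\sym{digit},
\]
whose free variables are among $\cs$ and the displayed $x:\sigma$ and
$y,z:\sym{digit}$. For each input it also has a relation ``$X$
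\emph{represents} $v$'' between values of type $\sigma$ and numbers
$0\leq v<N$. We require that the value of $\Max$ represents $N-1$ and that,
whenever $X$ represents $v$:
\begin{itemize}
\item $\Pred(X)$ represents $(v-1)\bmod N$;
\item for all $Y$ and $Z$, the value $\Ifz(X,Y,Z)$ is $Y$ if $v=0$, and $Z$
  otherwise.
\end{itemize}
\end{definition}

\subsection{The machine}

Assume for now that we have a counter modulo $N=N_k$. The input fits in the
cells $0,\dots,N-1$ and the head never leaves them, so joining these cells into
a ring does not affect the computation. Let $C_t(p)\in\Delta$ be the content of
cell $p\bmod N$ at time $t$, with the halting configuration repeated forever.
The new content of a cell is determined by its old content and that of its two
neighbours. So there is a map $\delta:\Delta^3\to\Delta$, depending only on
$M$, with
\[
C_{t+1}(p)=\delta\bigl(C_t(p-1),C_t(p),C_t(p+1)\bigr).
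\]
We will compute $C_t(p-t)$ from $t$ and $p$, which only requires counting down.
Below, $x'$ abbreviates $\Pred(x)$, the variables $x$ and $i$ have the type of
the counter, $e_1,e_2,e_3$ range over $\Delta$, and $e$ ranges over $\Gamma$.
\begin{align*}
\sym{read}(\nil,i)&\to\dig{\blank}\\
\sym{read}(\sym{a}(y),i)&\to\Ifz(i,\dig{\sym{a}},\sym{read}(y,i'))\\
\sym{step}(\dig{e_1},\dig{e_2},\dig{e_3})&\to\dig{\delta(e_1,e_2,e_3)}\\
\sym{cell}(x,i)&\to\Ifz\bigl(x,\;
   \Ifz(i,\dig{(\sym{start},\blank)},\sym{read}(\cs,i')),\\
 &\qquad\qquad\sym{step}(\sym{cell}(x',i''),\sym{cell}(x',i'),
   \sym{cell}(x',i))\bigr)\\
\sym{decide}(\cs)&\to\sym{out}(\sym{cell}(\Max,\Max))\\
\sym{out}(\dig{(\sym{accept},e)})&\to\sym{true}\\
\sym{out}(\dig{(\sym{reject},e)})&\to\sym{false}
\end{align*}

\begin{lemma}\label{lem:machine}
The value $\val{\sym{decide}(\overline{w})}$ is $\{\sym{true}\}$ if $w\in S$,
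and $\{\sym{false}\}$ otherwise.
\end{lemma}

\begin{proof}
Let $P$ represent $p$. By induction on $q$, the value
$\sym{read}(\{w_q\},P)$ is the singleton containing the $(p+1)$st letter of
$w_q$, or the blank if $p\geq q$. So the inner $\Ifz$ in the rule for
$\sym{cell}$ has the value $\{\dig{C_0(p)}\}$.

We show by induction on $t$ that $\sym{cell}(X,P)=\{\dig{C_t(p-t)}\}$ whenever
$X$ represents $t$ and $P$ represents $p$. The case $t=0$ has just been done.
For $t>0$, the three recursive calls yield $C_{t-1}(p-t-1)$, $C_{t-1}(p-t)$ and
$C_{t-1}(p-t+1)$, which $\delta$ maps to $C_t(p-t)$. Hence
$\sym{cell}(\Max,\Max)$ has the value $\{\dig{C_{N-1}(0)}\}$. By time $N-1$ the
machine has halted on cell $0$, so $\sym{out}$ returns its answer.
\end{proof}

\subsection{Counting}

We build a counter $(\Max_j,\Pred_j,\Ifz_j)$ modulo $N_j$ for each $j\leq k$.
Its type $\sigma_j$ will have order $j-1$ when $j\geq1$.

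For $j=0$, take $\sigma_0=\sym{string}$ and let $\{w_p\}$ represent $p$. We
obtain a counter modulo $n+1$ from $\Max_0=\cs$, $\Pred_0(x)=\sym{prev}(x)$ and
$\Ifz_0(x,y,z)=\sym{ifnil}(x,y,z)$, where
\begin{align*}
\sym{prev}(\nil)&\to\cs & \sym{ifnil}(\nil,y,z)&\to y\\
\sym{prev}(\sym{a}(x))&\to x & \sym{ifnil}(\sym{a}(x),y,z)&\to z.
\end{align*}

A number $v<N_{j+1}$ is a table of $N_j$ digits: $v=\sum_{p<N_j}v_p\,m^p$ with
$0\leq v_p<m$. The next lemma shows how to read and write such tables. It is
the only place where the first order needs special treatment.

\begin{lemma}\label{lem:table}
Suppose the counter modulo $N_j$ has been built. There are a type
$\sigma_{j+1}$ of order $j$, a representation of the numbers $v<N_{j+1}$ by
values of this type, and terms $x[i]:\sym{digit}$ and
$\Lambda i.u:\sigma_{j+1}$ with the properties below. Here $x:\sigma_{j+1}$ and
$i:\sigma_j$ are variables, and $u:\sym{digit}$ is a given term, whose free
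variables are strings if $j=0$.
\begin{enumerate}
\item[(a)] If $X$ represents $v$ and $P$ represents $p$, then
  $X[P]=\{\dig{v_p}\}$.
\item[(b)] Fix values for the free variables of $u$ other than $i$. Suppose
  that, for all $p<N_j$, the term $u$ has the value $\{\dig{v_p}\}$ whenever
  $i$ is bound to a representation of $p$. Then the value of $\Lambda i.u$
  represents $v$.
\end{enumerate}
Only first-order symbols have to be added.
\end{lemma}

\begin{proof}
For $j\geq1$, take $\sigma_{j+1}=\sigma_j\Rightarrow\sym{digit}$, with
$x[i]=x\cdot i$ and $\Lambda i.u=\lambda i.u$. Let $X$ represent $v$ if
$X(P)=\{\dig{v_p}\}$ for all $p$ and all $P$ representing $p$. Then (a) and (b)
hold by definition.

For $j=0$, let $\sigma_1$ be an $m$-tuple of strings, and represent $v$ by
$(X_0,\dots,X_{m-1})$, where $X_d=\{w_p\mid v_p=d\}$. To read a digit, we shift
all the sets until the required position arrives at $\nil$. That is,
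$x[i]=\sym{get}(x,i)$ with
\begin{align*}
\sym{get}(x_0,\dots,x_{d-1},\nil,x_{d+1},\dots,x_{m-1},\,\nil)&\to\dig{d}\\
\sym{get}(x_0,\dots,x_{m-1},\,\sym{a}(i))&\to
  \sym{get}(\sym{prev}(x_0),\dots,\sym{prev}(x_{m-1}),\,i).
\end{align*}
For $1\leq p\leq n$ we have $w_{p-1}\in\sym{prev}(A)$ exactly when $w_p\in A$.
By induction on $p$, therefore,
$\sym{get}(A_0,\dots,A_{m-1},\{w_p\})=\{\dig{d}\mid w_p\in A_d\}$ for arbitrary
sets $A_d$. This gives (a).

To write a table, we choose a position non-deterministically and keep it if it
has the right digit. Let $\vec y$ list the free variables of $u$ other than $i$
and $\cs$. Take fresh symbols $\sym{tab}_d$ for this $u$, with rules
\[
\sym{tab}_d(\vec y,i)\to\sym{keep}_d(u,i)\qquad
\sym{tab}_d(\vec y,\sym{a}(i))\to\sym{tab}_d(\vec y,i)\qquad
\sym{keep}_d(\dig{d},i)\to i,
\]
and put
$\Lambda i.u=(\sym{tab}_0(\vec y,\cs),\dots,\sym{tab}_{m-1}(\vec y,\cs))$.
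Under the hypothesis of (b), with values $\vec Y$ for $\vec y$, induction on
$q$ gives $\sym{tab}_d(\vec Y,\{w_q\})=\{w_p\mid p\leq q,\ v_p=d\}$. The case
$q=n$ is (b).
\end{proof}

\begin{lemma}\label{lem:count}
For each $j\geq0$ there is a counter modulo $N_{j+1}$ whose type has order $j$
and whose symbols have order at most $j+1$.
\end{lemma}

\begin{proof}
We use induction on $j$, starting from the counter modulo $N_0$, and represent
numbers as in Lemma~\ref{lem:table}. Digits are tested and decremented by
\[
\sym{if}(\dig{0},y,z)\to y\qquad
\sym{if}(\dig{d},y,z)\to z\quad(d\neq0)\qquad
\sym{dec}(\dig{d})\to\dig{(d-1)\bmod m}.
\]
We add one symbol of order $j+1$, with the single rule
\[
\sym{low}_j(x,i,y,z)\to\Ifz_j\bigl(i,\;y,\;
\sym{if}(x[\Pred_j(i)],\,\sym{low}_j(x,\Pred_j(i),y,z),\,z)\bigr).
\]
Let $X$ represent $v<N_{j+1}$ and let $P$ represent $p<N_j$. By (a) and
induction on $p$, the value $\sym{low}_j(X,P,Y,Z)$ is $Y$ if the digits
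$v_0,\dots,v_{p-1}$ are all zero, and $Z$ otherwise. Now define
\begin{align*}
\Max_{j+1}&=\Lambda i.\,\dig{m-1},\\
\Pred_{j+1}(x)&=\Lambda i.\,\sym{low}_j(x,i,\sym{dec}(x[i]),x[i]),\\
\Ifz_{j+1}(x,y,z)&=\sym{if}(x[\Max_j],\,\sym{low}_j(x,\Max_j,y,z),\,z).
\end{align*}
These are correct by (a) and (b). Indeed, every digit of $N_{j+1}-1$ is $m-1$.
Subtracting one modulo $N_{j+1}$ decrements a digit modulo $m$ if all lower
digits are zero, and otherwise leaves it alone. Finally, a number is zero
exactly when its top digit and all lower digits are zero.
\end{proof}

\begin{theorem}\label{thm:lower}
Every $S\in\etime{k}$ is accepted by a cons-free AFS of order $k$.
\end{theorem}

\begin{proof}
Add the machine rules to the counter modulo $N_k$ from Lemma~\ref{lem:count}.
The resulting finite system depends only on $M$ and $k$, and is cons-free. The
counter has a type of order $k-1$, so $\sym{read}$ and $\sym{cell}$ have order
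$k$, and no symbol has a higher order. The term $\sym{decide}(\overline{w})$ is
safe. By Lemma~\ref{lem:machine} and Theorem~\ref{thm:model}, its only data
reduct is $\sym{true}$ if $w\in S$, and $\sym{false}$ otherwise.
\end{proof}

\begin{remark}
Our right-hand sides may contain $\beta$-redexes. Normalizing them changes no
value and introduces no new constructor, so Theorem~\ref{thm:lower} also holds
if right-hand sides are required to be $\beta$-normal.
\end{remark}

\section{Finding normal forms}

For the converse, fix any cons-free AFS of order $k\geq1$. To find the data
normal forms of a basic term, we compute the model.

\begin{algorithm}\label{alg:main}
Given a basic term $s=g(b_1,\dots,b_q)$, let $\B$ be the set of data terms that
occur in $s$ or in a right-hand side. Compute $J^0,J^1,\dots$ until
$J^{i+1}=J^i$, and return $J^i_g(\{b_1\},\dots,\{b_q\})$.
\end{algorithm}

\begin{theorem}\label{thm:upper}
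Algorithm~\ref{alg:main} returns the set of data normal forms of $s$, in time
$k$-bounded in the size $n$ of $s$.
\end{theorem}

\begin{proof}
The term $s$ is safe and the output is $\val{s}$, so correctness is
Theorem~\ref{thm:model}.

\emph{The number of rounds.}
Store a value of type
$\sigma=\sigma_1\Rightarrow\dots\Rightarrow\sigma_q\Rightarrow\iota$ as a table
with one bit for each element of
$D_{\sigma_1}\times\dots\times D_{\sigma_q}\times\B$. If $\sigma$ has order
$j$, this table has a $j$-bounded number of bits, so the number of possible
tables, and with it $|D_\sigma|$, is $(j+1)$-bounded. This follows by induction
on $\sigma$: we have $|\B|=O(n)$, and every $\sigma_i$ has order below $j$. In
the same way, an interpretation is a table with a $k$-bounded number of bits.
Each round except the last sets a new bit, so the number of rounds is
$k$-bounded.

\emph{The cost of a round.}
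Every simply typed $\lambda$-term has a $\beta$-normal form~\cite{gir89}; here
function symbols are regarded as constants. Since $\beta$-steps preserve
values, we may evaluate the $\beta$-normal form of each right-hand side in its
place. These finitely many terms do not depend on $s$. They have base type, and
their free variables have order below $k$, since each occurs in a left-hand
side as an argument of a symbol. By induction, all their subterms and bound
variables have order below $k$ as well. Indeed, a $\beta$-normal term is an
abstraction, whose variable and body have at most the order of the term; or a
term $f(\vec u)$, whose arguments have order below $k$; or a term
$x\cdot u_1\cdots u_q$, whose arguments and partial applications have at most
the order of $x$.

Thus we need the sets $D_\sigma$ only for a fixed finite collection of types of
order below $k$. They can be listed in $k$-bounded time, smaller types first,
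by testing all bit tables for monotonicity. We then compute $\val{r}^J_\theta$
by recursion on the fixed term $r$. An abstraction is a loop over one of the
lists, a constructor is a search through $\B$, and the other cases are table
lookups. This takes time polynomial in $k$-bounded quantities. A round performs
such an evaluation for each rule $f(\ell_1,\dots,\ell_q)\to r$, each tuple
$\vec A$ of arguments, and each of at most $(|\B|+1)^q$ matches. Hence a round,
and so the whole algorithm, takes $k$-bounded time.
\end{proof}

\begin{theorem}[Kop and Simonsen]\label{thm:main}
For every $k\geq1$, the sets $S\subseteq\{0,1\}^+$ accepted by cons-free AFSs
of order $k$ are exactly those in \etime{k}.
\end{theorem}

\begin{proof}
Every set in \etime{k} is accepted by such a system, by
Theorem~\ref{thm:lower}. Conversely, if such a system accepts $S$, we decide
whether $w\in S$ by running Algorithm~\ref{alg:main} on
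$\sym{decide}(\overline{w})$ and looking for $\sym{true}$ in the output. By
Theorem~\ref{thm:upper}, this takes time $k$-bounded in the length of $w$.
\end{proof}

\section{Future work}

The hypotheses on the rewriting system enter the model at separate points. The
ban on building data confines pattern matching to the finite set $\B$.
Left-linearity allows the arguments of a call to be matched independently. The
absence of a strategy allows an argument to be passed on unevaluated, so that a
variable can denote a set. Kop and Simonsen~\cite{kop16} show that small
changes to the language, such as admitting pairs, greatly alter its power. It
would be interesting to know which of these variants can be analysed by
changing only the sets $D_\sigma$ and the notion of a match.

\end{document}
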